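\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\z}{\mathfrak{z}}

\begin{document}

\title[Inner products and higher Green's functions]{A short proof of the inner product formula for meromorphic cusp forms and higher Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and von Pippich expressed regularized inner products against the meromorphic modular form attached to a CM-point in terms of higher Green's functions. We give a short proof of their formula, for poles of any order and including common poles. It uses only Legendre's differential equation and the theorems of Stokes and Taylor.
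\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier \cite{ZagierRQ} obtained cusp forms of weight $2k$, for $k\in\N_{\geq2}$, by summing $Q(z,1)^{-k}$ over the integral binary quadratic forms $Q$ of a positive discriminant. For a negative discriminant $-D$ the analogous sums, studied by Bengoechea \cite{Bengoechea}, have poles at CM-points. Each $\SL_2(\Z)$-class $\mathcal{A}$ of positive-definite forms of discriminant $-D$ contributes
\[
f_{\mathcal{A}}(z):=D^{\frac k2}\sum_{Q\in\mathcal{A}}Q(z,1)^{-k}\qquad(z=x+iy\in\HH).
\]
This function lies in the space $\mathbb{S}_{2k}$ of \emph{meromorphic cusp forms}, that is, meromorphic modular forms of weight $2k$ for $\Gamma:=\SL_2(\Z)$ which vanish at $i\infty$. Complex multiplication plays no role below, so for every $\tau\in\HH$ we put
\[
q_\tau(z):=\frac{(z-\tau)(z-\overline{\tau})}{2\im(\tau)},\qquad f_\tau:=\sum_{\sigma\in\Gamma\tau}q_\sigma^{-k}.
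\]
If $\tau_Q\in\HH$ is the root of $Q\in\mathcal{A}$, then $Q(z,1)=\sqrt{D}\,q_{\tau_Q}(z)$, and hence $f_{\mathcal{A}}=f_{\tau_Q}$.

The Petersson integral of two elements of $\mathbb{S}_{2k}$ usually diverges. Petersson \cite{Petersson} removed discs around the poles and let them shrink, but this limit may fail to exist if the two forms have a pole in common. Bringmann, Kane, and von Pippich \cite{BKvP} overcame this by analytic continuation. We recall their inner product $\langle\cdot,\cdot\rangle$ in \eqref{eqn:reg}. Our starting point is that it can still be read off from Petersson's truncated integrals. We say that a function $I(\varepsilon)$ has \emph{finite part} $\fp I(\varepsilon)=c$ if
\[
I(\varepsilon)=c+a_0\log(\varepsilon)+\sum_{j=1}^{N}a_j\varepsilon^{-j}+o(1)\qquad(\varepsilon\to0^+)
\]
for some constants $a_j$. For $\varrho\in\HH$ let
\[
X_\varrho(z):=\frac{z-\varrho}{z-\overline{\varrho}},\qquad \mathcal{B}_\varepsilon(\varrho):=\{z\in\HH:|X_\varrho(z)|<\varepsilon\}.
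\]

\begin{theorem}\label{thm:fp}
Let $f,h\in\mathbb{S}_{2k}$, and let $\z_1,\dots,\z_r$ be inequivalent points whose orbits contain all poles of $f$ and $h$. Let $Y_\varepsilon$ be the complement in $\Gamma\backslash\HH$ of the images of the discs $\mathcal{B}_\varepsilon(\z_\ell)$. Then $\langle f,h\rangle$ exists, and
\[
\langle f,h\rangle=\fp\int_{Y_\varepsilon}f(z)\overline{h(z)}y^{2k}\frac{dxdy}{y^2}.
\]
In particular, the inner product is Hermitian and extends Petersson's.
\end{theorem}

This contains Theorem 1.3 of \cite{BKvP}. The main result of that paper evaluates $\langle f,f_{\mathcal{A}}\rangle$ in terms of the \emph{higher Green's function}
\begin{equation}\label{eqn:Gdef}
G_k(z,\tau):=-\sum_{\gamma\in\Gamma}Q_{k-1}\big(\cosh(d(z,\gamma\tau))\big),
\end{equation}
whose CM-values go back to Gross and Zagier \cite{GZ}. Here $d$ is the hyperbolic distance and $Q_{k-1}$ is the Legendre function of the second kind. Write $R_\kappa:=2i\frac{\partial}{\partial z}+\frac{\kappa}{y}$ and $R_\kappa^n:=R_{\kappa+2n-2}\circ\dots\circ R_\kappa$. As in \cite{BKvP}, the number $R_0^nG_k^{\reg}(\varrho,\tau)$ is obtained by deleting the terms with $\gamma\tau=\varrho$ from \eqref{eqn:Gdef}, applying $R_0^n$ in $z$, and setting $z=\varrho$. Nothing is deleted if $\varrho\notin\Gamma\tau$. Let $\omega_\varrho$ be the order of the stabilizer of $\varrho$ in $\Gamma/\{\pm1\}$, define the \emph{elliptic coefficients} of $f\in\mathbb{S}_{2k}$ by
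\begin{equation}\label{eqn:ell}
f(z)=(z-\overline{\varrho})^{-2k}\sum_{n\gg-\infty}c_{f,\varrho}(n)X_\varrho(z)^n,
\end{equation}
and put
\[
b_{k,n}:=\frac{(-1)^k(2k-2)!}{2^{3k-2}(k-1)!}
\begin{cases}\frac1{n!}&\text{if }n\geq k-1,\\[2pt] \frac1{(2k-2-n)!}&\text{if }n<k-1.\end{cases}
\]

\begin{theorem}[Bringmann--Kane--von Pippich]\label{thm:main}
Let $\tau\in\HH$ and $f\in\mathbb{S}_{2k}$. Let $\z_1,\dots,\z_r$ be inequivalent points whose orbits contain all poles of $f$, and write $\eta_\ell:=\im(\z_\ell)$. Then
\begin{multline*}
\langle f,f_\tau\rangle=\frac{\pi}{\omega_\tau}\sum_{\ell=1}^r\frac1{\omega_{\z_\ell}}\Bigg(\sum_{n\geq k}b_{k,n-1}\,\eta_\ell^{n-2k}c_{f,\z_\ell}(-n)\,R_0^{n-k}G_k^{\reg}(\z_\ell,\tau)\\
+\sum_{n=1}^{k-1}b_{k,n-1}\,\eta_\ell^{-n}c_{f,\z_\ell}(-n)\,\overline{R_0^{k-n}G_k^{\reg}(\z_\ell,\tau)}\Bigg).
\end{multline*}
\end{theorem}

When $f$ is itself one of the forms $f_\tau$, a single term remains.

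\begin{corollary}\label{cor:main}
For all $\tau_1,\tau_2\in\HH$, equivalent or not, we have
\[
\langle f_{\tau_1},f_{\tau_2}\rangle=2^k\pi\,b_{k,k-1}\frac{G_k^{\reg}(\tau_1,\tau_2)}{\omega_{\tau_1}\omega_{\tau_2}}.
\]
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item For $\tau=\tau_Q$, Theorem \ref{thm:main} is Theorem 1.4 of \cite{BKvP} together with its extension to common poles, Theorem 6.2 there. The results of \cite{BKvP} on theta lifts are neither used nor reproved here.
\item Corollary 1.5 of the arXiv version of \cite{BKvP} is printed without the factor $2^k$. This factor comes from $c_{f_\tau,\tau}(-k)=(2\im(\tau))^k$, and it also results from combining Theorem 1.4 and Lemma 2.3 of that paper.
\end{enumerate}
\end{remarks}

The proof in \cite{BKvP} first reduces $f$ to an elliptic Poincar\'e series by Petersson's spanning theorem. It then applies Stokes' Theorem with a polar harmonic Maass form $\mathcal{F}_{\mathcal{A}}$, inserts the full elliptic expansion of $\mathcal{F}_{\mathcal{A}}$ in incomplete $\beta$-functions, and continues the resulting integrals analytically. Hypergeometric transformations identify the principal part of $\mathcal{F}_{\mathcal{A}}$ and link its coefficients to $G_k$. The same method was used again in \cite{BK}. Zemel \cite{Zemel} simplified the evaluation of the pairing, and extended it to other Fuchsian groups, by writing sums of the $f_{\mathcal{A}}$ as images of theta lifts under a raising operator.

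Our proof needs no spanning theorem, no expansions of harmonic Maass forms, no hypergeometric transformations, and no theta lifts. Let $L$ be the lowering operator. Theorem \ref{thm:fp} and Stokes' Theorem turn $\langle f,f_\tau\rangle$, for arbitrary $f$, into integrals of $fL^{k-1}(G_k)\,dz$ over small circles. Near the center of each circle, $G_k$ is a smooth function plus at most one radial term. The smooth function gives the stated formula by Taylor's Theorem. The radial term gives a function of the radius $\varepsilon$ that is odd under $\varepsilon\mapsto\varepsilon^{-1}$, and so its finite part is zero.

The simplification lies in this route, and the individual ingredients have precedents. We keep from \cite{BKvP} the use of Stokes' Theorem, in the manner of \cite{BF}. Theorem \ref{thm:fp} is an instance of the classical agreement between Hadamard's finite part and analytic continuation (see \cite{GS}). Lemma \ref{lem:raise} and the identity in Lemma \ref{lem:lower} occur, in other notation, in Chapter 1 of Mellit's thesis \cite{Mellit} and in \cite{BKvP}, and the formula \eqref{eqn:Lt} behind the latter is also used in \cite{Zemel}. Lemma \ref{lem:residue} is due to Alfes-Neumann, Bringmann, and Schwagenscheidt (Lemmas 3.1 and 4.1 of \cite{ABS}, for real-analytic functions); see \cite{LZ} for such residues on general Riemann surfaces. Lemma \ref{lem:radial} replaces the analysis of the principal part of $\mathcal{F}_{\mathcal{A}}$ in \cite{BKvP}, where the same symmetry appears as the vanishing of a binomial sum. We prove all of these statements below.

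Section \ref{sec:prelim} contains the local computations with differential operators, and Section \ref{sec:reg} establishes Theorem \ref{thm:fp}. In Section \ref{sec:green} we apply the lowering operator to $G_k$. Theorem \ref{thm:main} and Corollary \ref{cor:main} follow in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential operators}

The operator $L:=-2iy^2\frac{\partial}{\partial\overline{z}}$ lowers weights by $2$ and commutes with multiplication by holomorphic functions. The definitions give $R_{-2}L=y^2(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2})$ and, for smooth $F$,
\begin{equation}\label{eqn:comm}
R_{\kappa-2}L-LR_\kappa=\kappa,\qquad L\left(y^\kappa\overline{F}\right)=y^{\kappa+2}\,\overline{R_\kappa F}.
\end{equation}

\begin{lemma}\label{lem:raise}
If $U$ is smooth and real-valued with $R_{-2}LU=k(k-1)U$, then for $m\in\N_0$ we have
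\[
R_{2-2k}^mL^{k-1}U=(2k-2)!
\begin{cases}R_0^{m+1-k}U&\text{if }m\geq k-1,\\[2pt]
\frac{m!}{(2k-2-m)!}\,y^{2k-2-2m}\,\overline{R_0^{k-1-m}U}&\text{if }m\leq k-1.\end{cases}
\]
\end{lemma}

\begin{proof}
By induction on $j\geq1$, the two identities in \eqref{eqn:comm} yield
\[
R_{-2j}L^jU=(k-j)(k+j-1)L^{j-1}U,\qquad L^jU=y^{2j}\,\overline{R_0^jU}.
\]
For $m\leq k-1$, use the first formula with $j=k-1,\dots,k-m$ and then the second. In particular $R_{2-2k}^{k-1}L^{k-1}U=(2k-2)!\,U$, and raising further gives the other case.
\end{proof}

The next lemma involves neither modularity nor a differential equation. All circles are oriented counterclockwise.

\begin{lemma}\label{lem:residue}
Let $\varrho\in\HH$ and $\eta:=\im(\varrho)$. If $f$ has the expansion \eqref{eqn:ell} and $F$ is smooth near $\varrho$, then
\[
\lim_{\varepsilon\to0^+}\int_{\partial\mathcal{B}_\varepsilon(\varrho)}fF\,dz=(-4)^{1-k}\pi\sum_{n\geq1}c_{f,\varrho}(-n)\frac{\eta^{n-2k}}{(n-1)!}R_{2-2k}^{n-1}F(\varrho).
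\]
\end{lemma}

\begin{proof}
Put $w:=X_\varrho(z)$ and $J:=z-\overline{\varrho}$, so that $dw=2i\eta J^{-2}dz$. Regarding $\Phi:=J^{2-2k}F$ as a function of $w$, we have
\[
fF\,dz=\frac1{2i\eta}\sum_{n\gg-\infty}c_{f,\varrho}(n)w^n\,\Phi(w)\,dw.
\]
Up to an error $o(1)$ in the integral, we may replace $\Phi$ by a Taylor polynomial in $w,\overline{w}$ of large degree. The integral of $w^{n+a}\overline{w}^b\,dw$ over $|w|=\varepsilon$ is $2\pi i\varepsilon^{2b}$ if $n+a-b=-1$, and zero otherwise. Thus only $b=0$ survives, and the limit is
\[
\frac{\pi}{\eta}\sum_{n\geq1}\frac{c_{f,\varrho}(-n)}{(n-1)!}\,\partial_w^{n-1}\Phi(0).
\]
The operators $R_\kappa=2i(\partial_z+\frac{\kappa}{z-\overline{z}})$ treat $\overline{z}$ as a constant. To evaluate a composition of them at $\varrho$, we may therefore replace $\overline{z}$ by $\overline{\varrho}$ in their coefficients from the outset. This turns $R_\kappa$ into $2iJ^{-\kappa}\circ\partial_z\circ J^\kappa=-4\eta J^{-\kappa-2}\circ\partial_w\circ J^\kappa$. In the composition the inner powers of $J$ cancel, and $J=2i\eta$ at $\varrho$. Hence
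\[
R_{2-2k}^mF(\varrho)=(-4\eta)^m(2i\eta)^{2k-2-2m}\,\partial_w^m\Phi(0)=(-4)^{k-1}\eta^{2k-2-m}\,\partial_w^m\Phi(0).
\]
Taking $m=n-1$ finishes the proof.
\end{proof}

\subsection{The hyperbolic distance}

For $\sigma\in\HH$ write $t_\sigma(z):=\cosh(d(z,\sigma))=1+\frac{|z-\sigma|^2}{2y\im(\sigma)}$. Expanding, and using $|z-\overline{\sigma}|^2=|z-\sigma|^2+4y\im(\sigma)$, we find
\begin{equation}\label{eqn:t}
t_\sigma=\frac{q_\sigma}{y}-iq_\sigma'=\frac{1+|X_\sigma|^2}{1-|X_\sigma|^2},\qquad t_\sigma^2-1=\frac{|q_\sigma|^2}{y^2}.
\end{equation}
Since $L(y^{-1})=-1$, the first expression shows that $Lt_\sigma=-q_\sigma$, which is holomorphic. For every smooth $\varphi$ on $(1,\infty)$ and $j\in\N_0$ it follows that
\begin{equation}\label{eqn:Lt}
L^j\big(\varphi(t_\sigma)\big)=(-q_\sigma)^j\varphi^{(j)}(t_\sigma).
\end{equation}

\subsection{The Legendre function}

Set $g:=-Q_{k-1}$. We use only its defining properties (14.2.1 and 14.3.7 of \cite{NIST}): for $t>1$ it is a convergent power series in $t^{-1}$, and
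\begin{equation}\label{eqn:legendre}
\left(t^2-1\right)g''+2tg'=k(k-1)g,\qquad g(t)=-\frac{2^{k-1}(k-1)!^2}{(2k-1)!}t^{-k}+O\left(t^{-k-2}\right)\quad(t\to\infty).
\end{equation}
The left-hand side of the differential equation is the radial part of $R_{-2}L$, so $g(t_\sigma)$ is an eigenfunction of $R_{-2}L$ with eigenvalue $k(k-1)$. Differentiating the equation $k-1$ times gives $(t^2-1)g^{(k+1)}+2ktg^{(k)}=0$. Thus $(t^2-1)^kg^{(k)}$ is constant, and letting $t\to\infty$ we obtain
\begin{equation}\label{eqn:gk}
g^{(k)}(t)=\frac{(-2)^{k-1}(k-1)!}{(t^2-1)^k}.
\end{equation}

\section{Regularized inner products and the proof of Theorem \ref{thm:fp}}\label{sec:reg}

Following \cite{BKvP}, choose a fundamental domain $F^*$ that contains the points $\z_\ell$ and meets a small disc around each of them in a sector of angle $2\pi/\omega_{\z_\ell}$. The regularized inner product is
\begin{equation}\label{eqn:reg}
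\langle f,h\rangle:=\operatorname{CT}_{s=0}\int_{F^*}f(z)\overline{h(z)}\prod_{\ell=1}^r|X_{\z_\ell}(z)|^{2s_\ell}\,y^{2k}\frac{dxdy}{y^2}.
\end{equation}
The integral converges if all $\re(s_\ell)$ are large, and $\operatorname{CT}_{s=0}$ is the constant term at $s=(s_1,\dots,s_r)=0$ of its meromorphic continuation.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Fix a small $\delta>0$. The part of the integral outside the discs $\mathcal{B}_\delta(\z_\ell)$ is entire in $s$, and its value at $s=0$ is the integral over $Y_\delta$.

On the sector at $\z_\ell$ write $X_{\z_\ell}(z)=\rho e^{i\vartheta}$, and let $s'$ denote the variables other than $s_\ell$. For some $N\in\N$, the integrand is $\rho^{2s_\ell-N-1}$ times a function that is smooth in $(\rho,\vartheta)$ up to $\rho=0$ and entire in $s'$. After integration in $\vartheta$ and Taylor expansion in $\rho$, the sector contributes
\begin{equation}\label{eqn:sector}
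\int_0^\delta\rho^{2s_\ell}\Bigg(\sum_{j=0}^Na_j(s')\rho^{-j-1}+E(\rho,s')\Bigg)d\rho=\sum_{j=0}^Na_j(s')\frac{\delta^{2s_\ell-j}}{2s_\ell-j}+\int_0^\delta\rho^{2s_\ell}E(\rho,s')\,d\rho.
\end{equation}
Here $a_j$ and $E$ are entire in $s'$, and $E$ is bounded for bounded $s'$. The right-hand side is meromorphic for $\re(s_\ell)>-\frac12$, with constant term
\[
a_0(0)\log(\delta)-\sum_{j=1}^Na_j(0)\frac{\delta^{-j}}{j}+\int_0^\delta E(\rho,0)\,d\rho.
\]
This is also the finite part of the left-hand side of \eqref{eqn:sector} taken with $s=0$ and lower limit $\varepsilon$. Summing over $\ell$ proves the formula. The last assertion holds because the finite part is linear, commutes with complex conjugation, and equals the limit when there is one.
\end{proof}

\section{Lowering the higher Green's function}\label{sec:green}

Fix $\tau\in\HH$ and write
\begin{equation}\label{eqn:Gsum}
G:=G_k(\cdot,\tau)=2\omega_\tau\sum_{\sigma\in\Gamma\tau}g(t_\sigma).
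\end{equation}
The sum $\sum_{\sigma\in\Gamma\tau}t_\sigma(z)^{-k}$ converges locally uniformly and is bounded on $\HH$. Indeed, the discs of a small fixed radius around the points $\sigma$ are disjoint, so the sum is dominated by a constant multiple of the hyperbolic integral of $\zeta\mapsto t_\zeta(z)^{-k}$ over $\HH$, which equals $2\pi\int_1^\infty t^{-k}dt$.

By \eqref{eqn:t} and \eqref{eqn:legendre}, the series for $f_\tau$ and $G$ therefore converge uniformly on any compact set once the finitely many terms singular there are removed. The terms of \eqref{eqn:Gsum} all solve the same elliptic equation, so this series may be differentiated termwise. Since $\im(\sigma)$ is bounded on $\Gamma\tau$, we have $t_\sigma(z)\geq2$ for all $\sigma$ when $y$ is large. In particular, \eqref{eqn:t} gives $f_\tau=O(y^{-k})$, so $f_\tau$ does vanish at $i\infty$.

\begin{lemma}\label{lem:lower}
The function $L^{k-1}G$ has weight $2-2k$ and is $O(y^{k-1})$ as $y\to\infty$. Moreover,
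\[
L^kG=-2^k(k-1)!\,\omega_\tau\,y^{2k}\overline{f_\tau}.
\]
\end{lemma}

\begin{proof}
The weight is $2-2k$ because $G$ is invariant. For $t_\sigma\geq2$, \eqref{eqn:Lt} and \eqref{eqn:t} give
\[
\left|L^{k-1}\big(g(t_\sigma)\big)\right|\leq(yt_\sigma)^{k-1}\left|g^{(k-1)}(t_\sigma)\right|\ll y^{k-1}t_\sigma^{-k}.
\]
Together with \eqref{eqn:gk}, they also give
\[
L^k\big(g(t_\sigma)\big)=(-q_\sigma)^k\,\frac{(-2)^{k-1}(k-1)!\,y^{2k}}{|q_\sigma|^{2k}}=-2^{k-1}(k-1)!\,y^{2k}\,\overline{q_\sigma}^{\,-k}.
\]
Now sum both over $\sigma$.
\end{proof}

The next lemma is all that is needed to handle a common pole.

\begin{lemma}\label{lem:radial}
If $f$ is meromorphic near $\varrho\in\HH$, then
\[
\fp\int_{\partial\mathcal{B}_\varepsilon(\varrho)}f\,L^{k-1}\big(g(t_\varrho)\big)\,dz=0.
\]
\end{lemma}

\begin{proof}
On the circle, $t_\varrho$ has the constant value $t(\varepsilon):=\frac{1+\varepsilon^2}{1-\varepsilon^2}$. By \eqref{eqn:Lt}, for small $\varepsilon$ the integral equals
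\[
g^{(k-1)}(t(\varepsilon))\cdot2\pi i\operatorname{Res}_{z=\varrho}\left(f(z)(-q_\varrho(z))^{k-1}\right),
\]
and the residue does not depend on $\varepsilon$. Since $g^{(k-1)}$ vanishes at $\infty$, \eqref{eqn:gk} shows that $g^{(k-1)}(t(\varepsilon))$ is a constant multiple of
\[
\int_{t(\varepsilon)}^\infty\frac{dt}{(t^2-1)^k}=4^{1-k}\int_\varepsilon^1\left(\rho^{-1}-\rho\right)^{2k-2}\frac{d\rho}{\rho},
\]
where we substituted $t=t(\rho)$. The Laurent polynomial $(\rho^{-1}-\rho)^{2k-2}$ is invariant under $\rho\mapsto\rho^{-1}$, so it is a linear combination of $1$ and the $\rho^{-j}+\rho^{j}$ with $j\geq1$. The integral is thus a linear combination of $\log(\varepsilon)$ and the $\varepsilon^{-j}-\varepsilon^{j}$, each of which has finite part zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
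A point at which $f$ is holomorphic adds nothing to the asserted formula, so we may assume that one of the $\z_\ell$ is equivalent to $\tau$. The differential $fL^{k-1}G\,dz$ is $\Gamma$-invariant. Away from the orbits of the $\z_\ell$ it is smooth, and Lemma \ref{lem:lower} gives
\[
d\left(fL^{k-1}G\,dz\right)=-fL^kG\,\frac{dx\wedge dy}{y^2}=2^k(k-1)!\,\omega_\tau\,f\overline{f_\tau}\,y^{2k}\frac{dx\wedge dy}{y^2}.
\]
Apply Stokes' Theorem on $Y_\varepsilon$. The paired sides of the fundamental domain cancel. The cusp does not contribute, since $f$ decays exponentially and $L^{k-1}G=O(y^{k-1})$. The remaining boundary consists of a fraction $1/\omega_{\z_\ell}$ of each circle $\partial\mathcal{B}_\varepsilon(\z_\ell)$, traversed clockwise. By Theorem \ref{thm:fp} we obtain
\[
\langle f,f_\tau\rangle=-\frac1{2^k(k-1)!\,\omega_\tau}\fp\sum_{\ell=1}^r\frac1{\omega_{\z_\ell}}\int_{\partial\mathcal{B}_\varepsilon(\z_\ell)}fL^{k-1}G\,dz.
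\]

Let $U_\ell$ be the series \eqref{eqn:Gsum} without the term $\sigma=\z_\ell$, if there is such a term. By Lemma \ref{lem:radial}, we may replace $G$ by $U_\ell$ in the $\ell$-th integral. Since $U_\ell$ is smooth near $\z_\ell$, Lemma \ref{lem:residue} then yields
\[
\langle f,f_\tau\rangle=\frac{(-1)^k\pi}{2^{3k-2}(k-1)!\,\omega_\tau}\sum_{\ell=1}^r\frac1{\omega_{\z_\ell}}\sum_{n\geq1}c_{f,\z_\ell}(-n)\frac{\eta_\ell^{n-2k}}{(n-1)!}\,R_{2-2k}^{n-1}L^{k-1}U_\ell(\z_\ell).
\]
The function $U_\ell$ is real-valued with $R_{-2}LU_\ell=k(k-1)U_\ell$, and $R_0^jU_\ell(\z_\ell)=R_0^jG_k^{\reg}(\z_\ell,\tau)$ by definition. Hence Lemma \ref{lem:raise} with $m=n-1$ gives
\[
\frac{\eta_\ell^{n-2k}}{(n-1)!}\,R_{2-2k}^{n-1}L^{k-1}U_\ell(\z_\ell)=
\begin{cases}\frac{(2k-2)!}{(n-1)!}\,\eta_\ell^{n-2k}\,R_0^{n-k}G_k^{\reg}(\z_\ell,\tau)&\text{if }n\geq k,\\[4pt]
\frac{(2k-2)!}{(2k-1-n)!}\,\eta_\ell^{-n}\,\overline{R_0^{k-n}G_k^{\reg}(\z_\ell,\tau)}&\text{if }n<k.\end{cases}
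\]
By the definition of $b_{k,n-1}$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The poles of $f_{\tau_1}$ form the orbit of $\tau_1$. With $\eta:=\im(\tau_1)$, the only term of $f_{\tau_1}$ that is singular at $\tau_1$ is
\[
q_{\tau_1}(z)^{-k}=(2\eta)^k(z-\overline{\tau_1})^{-2k}X_{\tau_1}(z)^{-k}.
\]
Thus only $n=k$ contributes in Theorem \ref{thm:main}, and $\eta^{-k}c_{f_{\tau_1},\tau_1}(-k)=2^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} C. Alfes-Neumann, K. Bringmann, and M. Schwagenscheidt, \emph{On the rationality of cycle integrals of meromorphic modular forms}, Math. Ann. \textbf{376} (2020); arXiv:1810.00612.

\bibitem{Bengoechea} P. Bengoechea, \emph{Meromorphic analogues of modular forms generating the kernel of Shintani's lift}, Math. Res. Lett. \textbf{22} (2015), 337--352.

\bibitem{BK} K. Bringmann and B. Kane, \emph{The degenerate parts of spaces of meromorphic cusp forms under a regularized inner product}, arXiv:2008.02210.

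\bibitem{BKvP} K. Bringmann, B. Kane, and A.-M. von Pippich, \emph{Regularized inner products of meromorphic modular forms and higher Green's functions}, arXiv:1409.0793.

\bibitem{BF} J. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{GS} I. Gelfand and G. Shilov, \emph{Generalized functions, Vol. 1}, Academic Press, 1964.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{LZ} S. Li and J. Zhou, \emph{Regularized integrals on Riemann surfaces and modular forms}, arXiv:2008.07503.

\bibitem{Mellit} A. Mellit, \emph{Higher Green's functions for modular forms}, Ph.D. thesis, University of Bonn, 2008; arXiv:0804.3184.

\bibitem{NIST} F. Olver, D. Lozier, R. Boisvert, and C. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

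\bibitem{Petersson} H. Petersson, \emph{\"Uber automorphe Orthogonalfunktionen und die Konstruktion der automorphen Formen von positiver reeller Dimension}, Math. Ann. \textbf{127} (1954), 33--81.

\bibitem{ZagierRQ} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. \textbf{30} (1975), 1--46.

\bibitem{Zemel} S. Zemel, \emph{Regularized pairings of meromorphic modular forms and theta lifts}, arXiv:1504.01874.

\end{thebibliography}

\end{document}
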